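# Asymptotically Budget-Balanced Groves Mechanisms

Claude

*Autonomous unpublished manuscript*

## Abstract

An efficient and strategy-proof mechanism that never runs a deficit must in general collect money that it cannot return. With $n$ agents and bounded valuations, the VCG mechanism can waste an amount linear in $n$. We ask on which domains another Groves mechanism makes the waste per agent vanish, uniformly over all type profiles.

We show that this is possible in every convex economy: any fixed number of public and private goods, any supplies, any convex cost, and arbitrary concave Lipschitz valuations. It is also possible for every bounded finite-dimensional type space over an arbitrary set of public decisions. On the other hand, continuity cannot replace concavity. We construct a compact convex set of continuous valuations for a single public good on which every efficient, strategy-proof, non-deficit mechanism wastes at least $(1-\varepsilon)n$ in the worst case, while VCG never wastes more than $n$. A compact metric space of decisions carries such a type space if and only if it is uncountable.

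## 1. Introduction

When a group makes a decision and no outside party has a claim on its money, every payment that is not returned is lost. Efficiency and strategy-proofness essentially force the use of a Groves mechanism (Holmström, 1979), and such mechanisms generically fail to balance the budget, even in classical convex economies (Green & Laffont, 1979; Walker, 1980; Hurwicz & Walker, 1990). The purpose of redistribution is to make this failure small.

Guo, Markakis, Apt and Conitzer (2013) compare non-deficit Groves mechanisms by dominance and study the maximal ones. Maximality does not tell us how much money is lost. In public decision problems VCG is collectively undominated, and yet it can burn a constant amount for every agent. This leaves a basic question: *in a large economy, can efficiency and dominant strategies be had at a vanishing cost per agent, whatever the agents' preferences are?* To our knowledge, positive answers were known only for particular auctions and for the binary public project problem.

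We give a positive answer for all convex economies with finitely many goods and bounded marginal valuations. The type space there is infinite-dimensional, and we need neither smoothness nor a prior. One might then expect any compact type space to suffice, since a large population must contain many nearly identical agents. We show that this is false. For one public good with continuous valuations, it can be impossible to improve on the worst case of VCG by even one percent.

Throughout, efficiency and non-deficit are hard constraints. As in the work on public projects cited below, individual rationality is not imposed. Our positive results are existence theorems and give no rate of convergence.

### 1.1 Structure of the paper

Section 2 defines worst-case waste and relates it to signed measures with vanishing marginals. Section 3 proves that the waste is $o(n)$ in convex economies (Theorem 3.1), and in public decision problems with finite-dimensional types or countably many decisions (Theorem 3.2). It also shows that a guarantee relative to welfare, rather than per agent, is impossible in this generality. Section 4 proves the impossibility result (Theorem 4.1) and characterizes the decision spaces on which it arises (Corollary 4.2). Section 5 lists open problems.

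### 1.2 Related work

Green, Kohlberg and Laffont (1976), Rob (1982) and Mitsui (1983) show that the *expected* VCG surplus per agent vanishes under distributional assumptions. Our guarantees hold at every profile. Nath and Sandholm (2019) obtain worst-case guarantees in general domains by giving up exact efficiency.

Bailey (1997) and Cavallo (2006) introduced general ways to return part of the VCG payments. Moulin (2009) and Guo and Conitzer (2009) found worst-case optimal mechanisms for multi-unit auctions, and Guo (2011) treated gross substitutes. Moulin (1986) and Guo et al. (2013) proved that VCG is collectively undominated in public decision problems.

The closest work is that of Guo (2026). Answering a question of Naroditskiy et al. (2012), he constructs mechanisms for the binary public project problem whose surplus is an $O(1/\log\log n)$ fraction of the welfare. For that problem his guarantee is finer than ours, and our results do not imply it. Proposition 3.6 shows that a guarantee of this form fails once agents can disagree about which of two decisions is better.

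His proof uses the fact that removing a random agent multiplies a complex exponential of the total report by the characteristic function of the reports, which has few zeros. We use this fact too. In his problem, however, welfare is a function of one number. In ours it depends on an entire aggregate valuation function, and the main task is to find coordinates to which the fact applies. Section 4 shows that on general compact domains no such argument can succeed.

The duality in Section 2.3 is standard, and is familiar in cryptography as bounded indistinguishability (Bogdanov, Ishai, Viola, & Williamson, 2016). One step of our lower bound uses the secret sharing scheme of Shamir (1979).

## 2. Preliminaries

### 2.1 Groves mechanisms

There are $n\ge2$ agents and a set $D$ of decisions. Decision $d$ has a cost $c(d)$, which is zero unless stated otherwise. Agent $i$ has a type $\theta_i\in\Theta$ and a valuation $v_i(d,\theta_i)$. The ***welfare*** at a profile $\theta$ is
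$$W(\theta)=\max_{d\in D}\Big[\sum_i v_i(d,\theta_i)-c(d)\Big].$$
We assume that the maximum is attained, at $d^*=d^*(\theta)$. In a ***public decision problem***, $\Theta$ is a set of real functions on $D$ and $v_i(d,\theta_i)=\theta_i(d)$.

A ***Groves mechanism*** (Groves, 1973) chooses $d^*$ and charges agent $i$
$$t_i(\theta)=h_i(\theta_{-i})-\sum_{j\ne i}v_j(d^*,\theta_j)+c(d^*),$$
where the $h_i$ are arbitrary functions. It is efficient and strategy-proof. When the set of possible valuations is convex, there are no other efficient and strategy-proof mechanisms (Holmström, 1979). Its ***surplus*** is
$$T(\theta)=\sum_i t_i(\theta)-c(d^*)=\sum_i h_i(\theta_{-i})-(n-1)W(\theta),\tag{1}$$
and the agents' total utility is $W-T$. The mechanism is ***non-deficit*** if $T\ge0$ everywhere.

### 2.2 Worst-case waste

**Definition 2.1.** The ***waste*** of a problem with $n$ agents, written $\mathrm{waste}_n$, is the infimum of $\sup_\theta T(\theta)$ over all non-deficit Groves mechanisms.

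By (1), the waste depends only on the function $W$. In a public decision problem with valuations in $[0,1]$, every VCG payment lies in $[0,1]$, so $\mathrm{waste}_n\le n$.

**Example 2.2.** Take two decisions, valuations in $[0,1]$, and $n$ even. Half of the agents have values $(1,0)$ and half have values $(0,1)$. Under VCG each supporter of the chosen decision pays 1, so the surplus is $n/2$. Any agent could reduce the surplus to zero by switching sides, so the Bailey–Cavallo mechanism returns nothing at this profile.

### 2.3 Invisible measures

Call a finite signed measure $\lambda$ on $\Theta^n$ ***invisible*** if each of its marginals on $n-1$ coordinates is zero. Such a measure integrates every function of $\theta_{-i}$ to zero. We write $\|\lambda\|$ for its total variation norm.

**Lemma 2.3.**

(i) *If $\lambda\neq0$ is invisible and finitely supported, then $\mathrm{waste}_n\ge 2(n-1)\int W\,d\lambda\,/\,\|\lambda\|$.*

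(ii) *If $\Theta$ is a compact metric space and $W$ is continuous, then $\mathrm{waste}_n\le2(n-1)\Delta$, where $\Delta$ is the supremum of $\int W\,d\lambda$ over invisible Borel measures with $\|\lambda\|\le1$.*

**Proof.** (i) If $0\le T\le w$, then (1) gives $(n-1)\int W\,d\lambda=\int(w/2-T)\,d\lambda\le w\|\lambda\|/2$.

(ii) By the Hahn–Banach and Riesz theorems, $\Delta$ is the uniform distance from $W$ to the space of sums $\sum_i g_i(\theta_{-i})$ with continuous $g_i$. For $\Delta'>\Delta$, choose such a sum within $\Delta'$ of $W$ and put $h_i=(n-1)(g_i+\Delta'/n)$. Then $0\le T\le2(n-1)\Delta'$. ∎

**Example 2.4.** For private goods, non-concavity easily causes linear waste. Suppose that there are $2n$ identical units and two types. The first type has value 1 for two or more units. The second has value 1 for one or two units and value 2 for three or more. All other values are zero. If $s$ agents have the second type, then $W=n+\lfloor s/2\rfloor$. The measure $\lambda(\theta)=(-1)^s$ is invisible, and Lemma 2.3(i) gives $\mathrm{waste}_n\ge(n-1)/2$.

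## 3. Convex economies

Fix a nonempty compact convex set $Y\subset\mathbb R^m$ of public good levels, a number $\ell$ of private goods, and a constant $L$. Either $m$ or $\ell$ may be zero. In a ***convex economy***:

- a decision consists of $y\in Y$ and bundles $x_1,\dots,x_n\in[0,1]^\ell$ with $\sum_i x_i\le\omega$, where $\omega\in\mathbb R^\ell_{\ge0}$ is the supply;
- the cost $c(y)$ is convex and continuous;
- a type is any concave function $\theta_i:Y\times[0,1]^\ell\to[0,1]$ that is $L$-Lipschitz for the $\ell_1$ norm, and agent $i$'s valuation is $\theta_i(y,x_i)$.

The supply and the cost may depend on $n$ arbitrarily.

**Theorem 3.1.** *There is a sequence $\delta_n\to0$, depending only on $Y$, $\ell$ and $L$, such that every convex economy with $n$ agents has $\mathrm{waste}_n\le\delta_n n$.*

**Theorem 3.2.** *A public decision problem has $\mathrm{waste}_n=o(n)$ in each of the following cases:*

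(i) *$D$ is arbitrary, and $\Theta$ is a bounded subset of a finite-dimensional space of bounded functions on $D$;*

(ii) *$D$ is a countable compact metric space, and $\Theta\subset C(D)$ is compact in the uniform norm.*

The mechanisms can be taken to be anonymous and individually undominated. Averaging over permutations of the agents does not increase $\sup T$. The iterative technique of Guo et al. (2013, Section 4.4) can then be applied, and it never increases $T$.

### 3.1 Reduction to saddle values

For nonempty compact metric spaces $Y$ and $P$, let $\mathcal C=C(Y\times P)$ and
$$\operatorname{val}(S)=\max_{y}\min_{p}S(y,p)\qquad(S\in\mathcal C).$$
We consider two settings.

- **(A)** $Y$ and $P$ are convex subsets of Euclidean spaces, and $\mathcal S$ is the set of $S\in\mathcal C$ that are concave in $y$ and convex in $p$.
- **(B)** $Y$ is countable, $P$ is a single point, and $\mathcal S=\mathcal C$.

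**Proposition 3.3.** *In either setting, let $\Phi\subset\mathcal S$ be compact. Let $s_n\in\mathcal S$ be any sequence, and define $W_n(\varphi_1,\dots,\varphi_n)=\operatorname{val}(s_n+\sum_i\varphi_i)$. If $\lambda_n$ are invisible measures on $\Phi^n$ with $\|\lambda_n\|\le1$, then $\int W_n\,d\lambda_n\to0$.*

We first derive the two theorems from this proposition.

**Proof of Theorem 3.1.** Put $P=[0,L]^\ell$. An allocation that exceeds the supply can be made feasible at a loss of at most $L$ per unit of excess. Therefore
$$W(\theta)=\max_y\ \max_{x_1,\dots,x_n\in[0,1]^\ell}\ \min_{p\in P}\Big[\sum_i\theta_i(y,x_i)+p\cdot\Big(\omega-\sum_ix_i\Big)-c(y)\Big].$$
The minimax theorem lets us exchange the last two operations. This gives $W(\theta)=\operatorname{val}(s+\sum_i\varphi_{\theta_i})$, where
$$s(y,p)=p\cdot\omega-c(y),\qquad \varphi_{\theta_i}(y,p)=\max_{x\in[0,1]^\ell}\,[\theta_i(y,x)-p\cdot x].$$
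These functions belong to $\mathcal S$ in setting (A). The type space is compact by the Arzelà–Ascoli theorem, and $\theta_i\mapsto\varphi_{\theta_i}$ is continuous, so its image $\Phi$ is compact. Apply Proposition 3.3 and Lemma 2.3(ii), and let $h_i$ depend on the other agents' types through their images in $\Phi$. The bound is uniform in $\omega$ and $c$ because the sequence $s_n$ is arbitrary. ∎

**Proof of Theorem 3.2.** In case (i), let $b_1,\dots,b_m$ be a basis of the space, and let $Y$ be the closed convex hull of $\{(b_1(d),\dots,b_m(d)):d\in D\}$. The types become a bounded set of linear functions on $Y$, and $W$ is unchanged. Use setting (A), with $P$ a point and $\Phi$ the closure of this set. Case (ii) is setting (B). ∎

### 3.2 Local welfare functions and their coordinates

The aggregate $S=s_n+\sum_i\varphi_i$ is unbounded as $n$ grows. We retain only its response to perturbations:
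$$F_S(g)=\operatorname{val}(S+g)-\operatorname{val}(S)\qquad(g\in\mathcal C).$$
Let $\mathcal K$ be the set of all monotone functions $F:\mathcal C\to\mathbb R$ with $F(0)=0$ and $F(g+\alpha)=F(g)+\alpha$ for constants $\alpha$. These functions are 1-Lipschitz and $\mathcal C$ is separable. Hence $\mathcal K$ is compact and metrizable under pointwise convergence, and $F(g)$ is jointly continuous in $(F,g)$.

Let $\mathcal K_0$ be the closure of $\{F_S:S\in\mathcal S\}$ in $\mathcal K$. Define the ***shift*** of $F$ by $g$ as
$$(\tau_gF)(g')=F(g+g')-F(g).$$
It is jointly continuous in $(F,g)$, and $\tau_gF_S=F_{S+g}$.

We now look for functions of $F$ on which shifts act by addition. For $y\in Y$ and $p\in P$, define penalties $a_y,b_p\in\mathcal C$ by
$$a_y(y',p')=-\operatorname{dist}(y',y),\qquad b_p(y',p')=\operatorname{dist}(p',p).$$
The quantity $F(ka_y+lb_p)$ is nonincreasing in $k$ and nondecreasing in $l$. Put
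$$G_F(y)=\lim_{k\to\infty}F(ka_y),\qquad H_F(p)=\lim_{l\to\infty}F(lb_p),$$
$$U_F(y,p)=\lim_{k\to\infty}\lim_{l\to\infty}F(ka_y+lb_p).$$
Let $Y_F=\{y:G_F(y)>-\infty\}$ and $P_F=\{p:H_F(p)<\infty\}$. Since $G_F(y)\le U_F(y,p)\le H_F(p)$, the function $U_F$ is finite on $Y_F\times P_F$.

**Lemma 3.4.** *For all $F\in\mathcal K$ and $g\in\mathcal C$, we have $Y_{\tau_gF}=Y_F$ and $P_{\tau_gF}=P_F$. On $Y_F\times P_F$,*
$$U_{\tau_gF}(y,p)=U_F(y,p)+g(y,p)-F(g).$$

**Proof.** The first claim holds because $|\tau_gF-F|\le2\|g\|$. For the second, fix $(y,p)$ and $\varepsilon>0$. By continuity and compactness, there is a constant $\Lambda$ with $|g-g(y,p)|\le\varepsilon+\Lambda(b_p-a_y)$. Monotonicity gives
$$F(g+ka_y+lb_p)\le g(y,p)+\varepsilon+F\big((k-\Lambda)a_y+(l+\Lambda)b_p\big).$$
The reverse inequality holds with the signs of $\varepsilon$ and $\Lambda$ reversed. Let $l\to\infty$, then $k\to\infty$, and then $\varepsilon\to0$. ∎

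The set $Y_F$ may have lower dimension than $Y$ and miss any prescribed countable set. We therefore choose evaluation points that depend on $F$ but do not change under shifts.

In setting (A), let $y_j(F)$ be the orthogonal projection of the $j$th rational point onto the affine hull of $Y_F$. If $Y_F$ is empty, use the rational point itself. Define $p_j(F)$ from $P_F$ in the same way. In setting (B), let the $y_j$ enumerate $Y$, and let every $p_j$ be the point of $P$.

For $e=(j,j')$, call $z_e(F)=(y_j(F),p_{j'}(F))$ a ***probe***. The probe is ***active*** if it lies in $Y_F\times P_F$. By Lemma 3.4, shifts change neither the probes nor which of them are active.

These objects are Borel functions of $F$. Indeed, $G_F(y)$ is jointly upper semicontinuous. For a point $u$ and an integer $R$, minimize $|u-\sum_{i=0}^m\alpha_iu_i|$ subject to
$$u_i\in Y,\qquad G_F(u_i)\ge-R,\qquad|\alpha_i|\le R,\qquad\sum_i\alpha_i=1.$$
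The minimum, taken as $+\infty$ if there is no feasible point, is lower semicontinuous in $F$. Its infimum over $R$ is the distance from $u$ to the affine hull of $Y_F$. The projection of $u$ is $u$ minus half the gradient of the squared distance, so it is Borel. The same argument applies to $P_F$. Finally, $U_F(y,p)$ is jointly Borel, being an iterated limit of continuous functions.

For an array $(u_e)$, write $\operatorname{val}_F(u_e)=\sup_j\inf_{j'}u_{(j,j')}$, where only indices of active probes are used. The next lemma is where the hypotheses of the two settings enter.

**Lemma 3.5.** *Every $F\in\mathcal K_0$ has an active probe, and $\operatorname{val}_F\big(U_F(z_e)\big)=0$.*

**Proof.** Consider setting (A), and write $F_{k,l}(y,p)=F(ka_y+lb_p)$ for $k,l\ge0$. If $F=F_S$ with $S\in\mathcal S$, then
$$F_{k,l}(y,p)+\operatorname{val}(S)=\max_{y'}\min_{p'}\big[S(y',p')-k|y'-y|+l|p'-p|\big].$$
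The inner minimum is jointly concave in $(y,y')$ and is convex in $p$. Hence $F_{k,l}$ is concave in $y$ and convex in $p$. Moreover,
$$\max_yF_{k,0}(y)=0,\qquad\min_pF_{k,l}(y,p)=F_{k,0}(y).\tag{2}$$
The first identity is immediate. The second follows after exchanging $\max_{y'}$ and $\min_{p'}$ by the minimax theorem. For fixed $k,l$, the functions $F_{k,l}$ are Lipschitz uniformly in $F$, so convergence in $\mathcal K$ makes them converge uniformly. All these properties therefore hold for every $F\in\mathcal K_0$.

It follows that $G_F$ is concave, $H_F$ is convex, and the sets $Y_F$ and $P_F$ are convex. Also, $U_F(y,\cdot)$ is convex on $P_F$ for each $y\in Y_F$.

By (2), the sets $\{y:F_{k,0}(y)=0\}$ are nonempty, compact and nested. A common point shows that $\max_yG_F(y)=0$.

Now fix $y\in Y_F$ and $k$. The same nesting argument gives a point $p^k$ with $F_{k,l}(y,p^k)=F_{k,0}(y)$ for all $l$. Then $H_F(p^k)\le F_{k,0}(y)+k\operatorname{diam}Y$, so $p^k\in P_F$. Furthermore,
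$$G_F(y)\le U_F(y,p^k)\le F_{k,0}(y).$$
Letting $k\to\infty$, and using $U_F\ge G_F$, we obtain $\inf_{p\in P_F}U_F(y,p)=G_F(y)$.

A finite concave function on a convex set is continuous on the relative interior, and its supremum there equals its supremum over the whole set. The corresponding statement holds for infima of convex functions. The points $y_j(F)$ and $p_j(F)$ include dense subsets of the relative interiors of $Y_F$ and $P_F$. Thus the supremum and the infimum may be restricted to active probes, which proves the lemma in setting (A).

In setting (B), $U_F=G_F$ and every point of $Y_F$ is an active probe. The proof that $\max_yG_F(y)=0$ used no convexity, so the lemma follows. ∎

### 3.3 Proof of Proposition 3.3

**Step 1: passing to a limit.** Let $\Omega$ be the product of $\mathcal K$ with the space of probability measures on $\Phi$, taken with the weak topology. It is compact and metrizable. Map a profile $\varphi\in\Phi^n$ to $(F_S,\nu)\in\Omega$, where $S=s_n+\sum_i\varphi_i$ and $\nu$ is the empirical distribution of the profile. The image lies in
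$$\Omega_0=\{(F,\nu):F\in\mathcal K_0,\text{ and }\tau_{-\varphi}F\in\mathcal K_0\text{ for }\nu\text{-almost every }\varphi\}.$$
This set is closed, because $\int\operatorname{dist}(\tau_{-\varphi}F,\mathcal K_0)\,d\nu(\varphi)$ is continuous on $\Omega$. Every subsequence of the images of the $\lambda_n$ has a further subsequence that converges weakly to a finite signed measure $\mu$ supported on $\Omega_0$. We work along such a subsequence.

Define the continuous function $\Gamma(F,\nu)=\int F(-\varphi)\,d\nu(\varphi)$. At a profile it equals
$$\frac1n\sum_i\operatorname{val}(S-\varphi_i)-W_n.$$
The $i$th summand does not depend on $\varphi_i$. Invisibility therefore gives $\int W_n\,d\lambda_n\to-\int\Gamma\,d\mu$, and it suffices to show that $\int\Gamma\,d\mu=0$.

For a bounded Borel function $\Psi$ on $\Omega$, put
$$(A\Psi)(F,\nu)=\int\Psi(\tau_{-\varphi}F,\nu)\,d\nu(\varphi).$$
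If $\Psi$ is continuous, so is $A\Psi$. At a profile, $A\Psi$ equals $\frac1n\sum_i\Psi(F_{S-\varphi_i},\nu)$. In the $i$th term, replace $\nu$ by the empirical distribution of the other agents. By uniform continuity, this changes the average by $o(1)$ uniformly in the profile. The new $i$th term does not depend on $\varphi_i$. Hence
$$\int A\Psi\,d\mu=0.\tag{3}$$
The left side of (3) is integration against a finite signed measure. So (3) holds for all bounded Borel $\Psi$.

**Step 2: inverting $A$.** Order the probe indices, and let $e_0(F)$ be the first active one. For active $e$, put
$$w_e(F)=U_F(z_e)-U_F(z_{e_0}),\qquad \xi_e(F,g)=g(z_e)-g(z_{e_0}).$$
Set both to zero for inactive $e$. By Lemma 3.4,
$$w_e(\tau_gF)=w_e(F)+\xi_e(F,g),$$
and $\xi_e(F,g)$ does not change when $F$ is shifted.

Call a Borel function on $\Omega$ ***invariant*** if it does not change when $F$ is shifted. Let $\mathcal A$ be the $\sigma$-algebra generated by the invariant functions and the $w_e$. We claim that $\mu$ vanishes on $\mathcal A$.

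Fix a finite set $E$ of indices. For $t\in\mathbb R^E$, let $\chi_t=\exp(\mathrm i\sum_{e\in E}t_ew_e)$. Every bounded invariant $\psi$ satisfies
$$A(\psi\chi_t)=\psi\chi_tm_t,\qquad m_t(F,\nu)=\int\exp\Big(-\mathrm i\sum_{e\in E}t_e\,\xi_e(F,\varphi)\Big)d\nu(\varphi).$$
The function $m_t$ is invariant. For fixed $(F,\nu)$, it is the characteristic function of a bounded random vector. It is therefore real-analytic in $t$ and equals 1 at $t=0$, so its zero set has Lebesgue measure zero. By Fubini's theorem, for almost every $t$ we have $m_t\ne0$ at $|\mu|$-almost every point.

For such $t$, apply (3) to $\Psi=\psi\chi_t\,\mathbf 1[|m_t|\ge\delta]/m_t$ and let $\delta\to0$. This gives
$$\int\psi\chi_t\,d\mu=0.$$
By continuity, the same holds for all $t$. As $\psi$, $E$ and $t$ vary, the functions $\psi\chi_t$ generate $\mathcal A$, include the constants, and are closed under products and conjugation. The monotone class theorem proves the claim.

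**Step 3: recovering $\Gamma$.** Let $(F,\nu)\in\Omega_0$. For $\nu$-almost every $\varphi$, Lemma 3.5 applies to both $F$ and $\tau_{-\varphi}F$, and they have the same probes. Together with Lemma 3.4, this gives
$$F(-\varphi)=\operatorname{val}_F\big(w_e-\varphi(z_e)\big)-\operatorname{val}_F(w_e).$$
Define the right side to be zero when there is no active probe or when $\operatorname{val}_F(w_e)$ is infinite. It is then bounded by $\|\varphi\|$. It depends only on $\varphi$, the $w_e$, and invariant data, and $\nu$ is itself invariant. Its integral against $\nu$ is thus a bounded $\mathcal A$-measurable function that equals $\Gamma$ on $\Omega_0$. By Step 2, $\int\Gamma\,d\mu=0$. ∎

### 3.4 Waste relative to welfare

Theorems 3.1 and 3.2 show that the agents can keep a $1-o(1)$ fraction of the welfare at all profiles whose welfare is at least a fixed multiple of $n$. Some such restriction is necessary.

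Here and in Section 4 we use the local limit theorem (Bhattacharya & Ranga Rao, 1976, Section 22). Let $X_N$ be a sum of $N$ independent copies of a random vector in $\mathbb Z^M$ that has finite variance and whose support contains $0$ and the unit vectors. Then $\max_x\Pr[X_N=x]=O(N^{-M/2})$. Moreover, $N^{M/2}\Pr[X_N=x_N]$ converges to a positive constant, depending only on the distribution, whenever $x_N-\mathbb EX_N$ is bounded.

**Proposition 3.6.** *Consider two decisions and all valuations in $[0,1]^2$. There is $\kappa_0>0$ such that, for all large $n$, no Groves mechanism satisfies $0\le T\le\kappa_0W$ at every profile.*

**Proof.** Let $g$ be the distribution on $\mathbb Z$ proportional to $(\sin(k/4)/k)^4$, defined at $0$ by continuity. It has finite variance. By Poisson summation, its characteristic function $\hat g$ is nonnegative, and on $[-\pi,\pi]$ it vanishes outside $[-1,1]$. So $\tilde g(k)=(-1)^kg(k)$ satisfies $g*\tilde g=0$. The identity $|k|=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{1-\cos kt}{1-\cos t}\,dt$ gives
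$$\sum_k|k|\tilde g(k)=-\frac1{2\pi}\int_{-\pi}^{\pi}\frac{\hat g(t+\pi)}{1-\cos t}\,dt<0.$$

Identify an integer $k$ with the valuation $(\max\{k,0\},\max\{-k,0\})$. Then $W=\frac12(\sum_i|k_i|+|\sum_ik_i|)$. The measure
$$\lambda(k_1,\dots,k_n)=\tilde g\Big(\sum_ik_i\Big)\prod_ig(k_i)$$
is invisible. By the local limit theorem and dominated convergence, $\sqrt n\int W\,d\lambda$ has a negative limit. Also, $\int W\,d|\lambda|\le n\int|k_1|\,d|\lambda|=O(\sqrt n)$.

Suppose that $0\le T\le\kappa W$. Restrict the mechanism to the valuations $k/N$ with $|k|\le N$, multiply $\sum_ih_i$ by $N$, and take a pointwise subsequential limit as $N\to\infty$. We obtain a function $H$ on $\mathbb Z^n$ with $0\le H-(n-1)W\le\kappa W$.

Like every sum of functions of $n-1$ variables, $H$ satisfies $\sum_I(-1)^{|I|}H(k^I)=0$, where $I$ ranges over sets of agents and $k^I$ sets the coordinates in $I$ to zero. Each term is $\lambda$-integrable, and those with $I\ne\emptyset$ integrate to zero. Hence $\int H\,d\lambda=0$, and
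$$(n-1)\Big|\int W\,d\lambda\Big|\le\kappa\int W\,d|\lambda|.$$
So $\kappa$ is bounded below by a positive constant. ∎

## 4. Public goods without concavity

We now show that the hypotheses of Section 3 cannot be replaced by compactness of the type space.

**Theorem 4.1.** *Let $D$ be an uncountable compact metric space, such as $[0,1]$, and let $\varepsilon>0$. There is a compact convex set $\Theta\subset C(D)$ of valuations with values in $[0,1]$ such that $\mathrm{waste}_n\ge(1-\varepsilon)n$ for all sufficiently large $n$.*

Since $\Theta$ is convex, this bound applies to every efficient, strategy-proof, non-deficit mechanism. Combining it with Theorem 3.2(ii), we obtain a characterization.

**Corollary 4.2.** *For a compact metric space $D$, the following are equivalent:*

1. *$D$ is countable;*
2. *every compact type space $\Theta\subset C(D)$ has $\mathrm{waste}_n=o(n)$.*

For $D=[0,1]$, the types can even be described by one real parameter. The set $\Theta$ is a continuous image of the Cantor set, and interpolating linearly across the gaps makes it a continuous image of $[0,1]$. So a single continuous function $v(d,\theta_i)$ on the unit square produces the bound. Passing to lotteries over $D$ also shows that Theorem 3.1 fails for infinite-dimensional compact convex decision sets, even with linear valuations.

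To prove Theorem 4.1, we construct an invisible measure whose sign can be read from the welfare. The sign will be a product of signs stored in separate components of the decision. Later components matter less and less to any one agent, which gives compactness. Each stage leaves a small error in the marginals, and the next stage cancels it.

### 4.1 Hiding a sign

A ***panel*** is a finite set $B$ of options, divided into nonempty sets $B_+$ and $B_-$ of positive and negative options, together with an integer threshold $t_B\ge1$. For a score vector $z\in\mathbb Z^B$ and $\sigma\in\{+1,-1\}$, put
$$s_B(z)=\sigma\quad\text{if}\quad\max_{b\in B_\sigma}z_b\ge\max_{b\in B_{-\sigma}}z_b+t_B.$$
If neither sign qualifies, put $s_B(z)=0$.

All measures in this section are finitely supported. We write $\delta$ for the unit mass at zero, $*$ for convolution, and $\langle\mu,s\rangle$ for $\int s\,d\mu$.

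**Lemma 4.3.** *Let $t\ge1$ and $J\ge0$ be integers, $0\le\rho<1$, and $\eta>0$. There exist a panel $B$ with threshold $t$, a distribution $q$ on $\{0,1\}^B$ with independent Bernoulli$(p)$ coordinates for some $0<p<1$, and signed measures $e_a,e_a^\circ$ on $\mathbb Z^B$ with the following properties for $0\le a\le J$, where $e_{-1}=0$:*

(i) $\|(q+\rho\delta)*e_a-e_{a-1}\|\le\eta$;

(ii) $\|e_a-e_a^\circ\|\le(1-\rho)^{-J-1}-1$;

(iii) *$\|e_a^\circ\|=1$ and $\langle e_a^\circ,s_B\rangle\in[0,1]$, with $\langle e_a^\circ,s_B\rangle=1$ if $a\ge t-1$.*

**Proof.** Choose $H>J$ so that $\binom Ha\rho^{H-a}\le\eta/2$ for all $a\le J$. Next choose $p$, and then $N=|B_+|=|B_-|$, so that
$$2Hp+(Np^H)^{-1/2}\le\eta/2.$$
Let $\pi_\sigma$ be the law of a vector that equals $H$ at one uniformly random option of $B_\sigma$ and zero elsewhere. For $0\le a<H$, put
$$e_a^\circ=\tfrac12\,q^{*(H-1-a)}*(\pi_+-\pi_-).$$
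Under $q^{*(H-1-a)}*\pi_\sigma$, the best score in $B_\sigma$ is at least $H$, and the best score in $B_{-\sigma}$ is at most $H-1-a$. This proves (iii). Clearly $q*e_a^\circ=e_{a-1}^\circ$ for $a\ge1$.

One more convolution hides the sign. Under $q^{*H}*\pi_\sigma$, reset the chosen coordinate to $H$. This changes the law by at most $2Hp$ in norm. The resulting law has density $Z/(Np^H)$ with respect to $q^{*H}$, where $Z$ counts the coordinates in $B_\sigma$ that equal $H$. Under $q^{*H}$, the variable $Z$ is binomial with parameters $N$ and $p^H$. Hence
$$\|q^{*H}*\pi_\sigma-q^{*H}\|\le2Hp+(Np^H)^{-1/2},$$
and so $\|q*e_0^\circ\|\le\eta/2$.

Finally, put
$$e_a=\sum_{k=a}^{H-1}\binom ka(-\rho)^{k-a}e_k^\circ .$$
The identity $\sum_{k\ge a}\binom ka\rho^{k-a}=(1-\rho)^{-a-1}$ gives (ii). Pascal's rule gives
$$(q+\rho\delta)*e_a-e_{a-1}=-\binom Ha(-\rho)^{H-a}e_{H-1}^\circ+\mathbf 1[a=0]\;q*e_0^\circ,$$
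which proves (i). ∎

### 4.2 Combining panels

Fix $0<\gamma\le1/20$ and let $\gamma_j=2^{-j}\gamma$. Put $t_1=1$ and $J_1=0$. For $j\ge2$, put $t_j=\lceil1/\gamma_j\rceil$ and $J_j=t_j^2$.

Choose $r_1,r_2,\ldots\in(0,1)$ successively, so small that the numbers
$$\rho_1=r_1,\qquad\rho_j=r_j(1+r_{j-1})/r_{j-1}\quad(j\ge2)$$
satisfy $\rho_j<1$ and $(1-\rho_j)^{-J_j-1}\le1+\gamma_j$. Finally, let
$$\eta_j=\gamma_{j+1}\,r_j^{J_{j+1}}/J_{j+1}.$$

We will use one panel in stage 1 and two panels in each later stage. Panels of stage $j$ have threshold $t_j$. Let $M_j$ be the disjoint union of the panels of stages $1,\dots,j$. Let $s_j$ be the product of their functions $s_B$, regarded as a function on $\mathbb Z^{M_j}$.

**Lemma 4.4.** *The panels can be chosen so that, for every $j$, there are a distribution $\beta_j$ on $\{0,1\}^{M_j}$ and a signed measure $\mu_j$ on $\mathbb Z^{M_j}$ satisfying:*

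(i) *the support of $\beta_j$ contains $0$ and all unit vectors, and coordinates in the same panel have the same mean;*

(ii) *$\|\mu_j\|=1$ and $\|\beta_j*\mu_j+r_j\mu_j\|\le\eta_j$;*

(iii) $\langle\mu_j,s_j\rangle\ge1-8(\gamma_1+\dots+\gamma_j)$.

**Proof.** For $j=1$, apply Lemma 4.3 with $(t,J,\rho,\eta)=(1,0,r_1,\eta_1/2)$. Take $\beta_1=q$ and $\mu_1=e_0/\|e_0\|$. Since $\|e_0-e_0^\circ\|\le\gamma_1$, all three properties hold.

Suppose that stage $j$ is complete. Write $\beta,\mu,r$ for $\beta_j,\mu_j,r_j$, and write $t,J,\gamma'$ for $t_{j+1},J_{j+1},\gamma_{j+1}$. Let $\alpha=\langle\mu,s_j\rangle$. For $0\le b\le J$, define
$$\mu^{(b)}=(-\beta/r)^{*b}*\mu .$$
By (ii), $\|\mu^{(b+1)}-\mu^{(b)}\|\le\eta_jr^{-b-1}$. Our choice of $\eta_j$ therefore gives
$$\beta*\mu^{(b)}+r\mu^{(b+1)}=0\quad(0\le b<J),\qquad\|\mu^{(b)}-\mu\|\le\gamma'\quad(0\le b\le J).\tag{4}$$

Apply Lemma 4.3 twice, with parameters $t$, $J$ and $\eta=\eta_{j+1}/12$. With $\rho=0$ it gives the first new panel, a distribution $q$, and measures $e_a=e_a^\circ$. With $\rho=\rho_{j+1}$ it gives the second new panel, a distribution $\tilde q$, and measures $f_b,f_b^\circ$. Put
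$$\beta_{j+1}=\frac{\beta\otimes q\otimes\delta+r\,\delta\otimes\delta\otimes\tilde q}{1+r},\qquad\mu'=\sum_{a+b=J}\mu^{(b)}\otimes e_a\otimes f_b .$$
Property (i) is immediate.

To estimate $\mu'$, compare it with $\mu^\circ=\sum_{a+b=J}\mu\otimes e_a^\circ\otimes f_b^\circ$. We have $\|\mu'-\mu^\circ\|\le3\gamma'(J+1)$ and $\|\mu^\circ\|\le J+1$. At most $2t\le2\gamma'(J+1)$ terms have $a<t$ or $b<t$. Each remaining term of $\mu^\circ$ integrates $s_{j+1}$ to $\alpha$, and no term has a negative integral. Thus
$$\|\mu'\|\le(J+1)(1+3\gamma'),\qquad\langle\mu',s_{j+1}\rangle\ge(J+1)(\alpha-5\gamma')\ge(J+1)/2.$$
So $\mu_{j+1}=\mu'/\|\mu'\|$ satisfies $\langle\mu_{j+1},s_{j+1}\rangle\ge\alpha-8\gamma'$, which is (iii).

For (ii), observe that
$$(1+r)(\beta_{j+1}+r_{j+1}\delta)=\beta\otimes q\otimes\delta+r\,\delta\otimes\delta\otimes(\tilde q+\rho_{j+1}\delta).$$
Convolve this with $\mu'$. All $\mu^{(b)}$ and $f_b$ have norm at most 2. By Lemma 4.3(i), the result is within $6(J+1)\eta$ of
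$$\sum_{a+b=J}\Big[(\beta*\mu^{(b)})\otimes e_{a-1}\otimes f_b+r\mu^{(b)}\otimes e_a\otimes f_{b-1}\Big]
=\sum_{a+b=J-1}\big(\beta*\mu^{(b)}+r\mu^{(b+1)}\big)\otimes e_a\otimes f_b .$$
This is zero by (4). Dividing by $\|\mu'\|\ge(J+1)/2$ proves (ii). ∎

### 4.3 An invisible measure for $n$ agents

Fix $j$, and keep the notation $\beta,\mu,r,t,J,\gamma',\alpha,\mu^{(b)}$ of the last proof. We remove the remaining error with two final panels, which depend on $n$. For large $n$, put
$$N_2=\lfloor nr/(1+r)\rfloor,\qquad N_1=n-J-N_2 .$$
Let $\mathbb F$ be the field with $2^n$ elements, let $u_1,\dots,u_n$ be distinct nonzero elements of it, and let $\chi:\mathbb F\to\{\pm1\}$ be a nontrivial additive character. For $k=1,2$, the panel $E_k$ consists of the polynomials $g$ over $\mathbb F$ of degree less than $N_k$. The sign of $g$ is $\chi(g(0))$, and the threshold is $t$.

A decision $d$ selects one option $d_B$ from each panel $B$ of stages $1,\dots,j$, and one from each of $E_1$ and $E_2$. Call $d$ positive if the product of the signs of its options is $+1$.

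Agent $i$'s type is specified by a group $k\in\{1,2\}$, a share $y_i\in\mathbb F$, and a vector $\xi_i$. In group 1 this vector lies in the support of $\beta$, and in group 2 it is zero. The valuation is
$$\theta_i(d)=\sum_{B\text{ in stages }\le j}\frac{1-\xi_i(d_B)}{t_B}+\frac{\mathbf 1[d_{E_k}(u_i)=y_i]}{t}+\frac{\mathbf 1[d\text{ is positive}]}{n}.\tag{5}$$
Let $\Theta_{j,n}$ be the finite set of all these valuations, over all agents $i$.

**Lemma 4.5.** *For every $j$ and all sufficiently large $n$, the type space $\Theta_{j,n}$ has $\mathrm{waste}_n\ge(1-16\gamma)(n-1)$.*

**Proof.** For a set $I$ of agents and $y\in\mathbb F^I$, put
$$e_I^k(y)=\frac1{|E_k|}\sum_{g\in E_k}\chi(g(0))\;\mathbf 1[g(u_i)=y_i\text{ for all }i\in I].$$
The values of a uniformly random $g\in E_k$ at any $N_k$ distinct points are independent and uniform. We use three facts.

- Summing $e_I^k$ over $y_i$ gives $e_{I\setminus\{i\}}^k$. Also, $e_I^k=0$ if $|I|<N_k$.
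- If $|I|=N_k+a$ with $a\ge0$, then $e_I^k$ has norm 1 and total mass 0.
- In that case, each $y$ in the support comes from a unique polynomial $g$. Score each polynomial by its number of agreements with $y$. Then $g$ scores $N_k+a$, and every other polynomial scores at most $N_k-1$. So $s_{E_k}$ is either 0 or the sign of $e_I^k(y)$, and it equals that sign if $a\ge t$.

Describe a profile by the set $I$ of agents in group 1, the vectors $\xi_i$, and the shares $y_i$. Let $x\in\mathbb Z^{M_j}$ be $N_1$ times the mean of $\beta$, rounded down coordinatewise. If $|I|=N_1+a$ and $|I^c|=N_2+b$ with $a,b\ge0$, define
$$\lambda(I,\xi,y)=\Big(\prod_{i\in I}\beta(\xi_i)\Big)\;r^b\mu^{(b)}\Big(x-\sum_{i\in I}\xi_i\Big)\;e_I^1(y_I)\;e_{I^c}^2(y_{I^c}).$$
Otherwise put $\lambda=0$. Each valuation depends only on that agent's own description, so the proof of Lemma 2.3(i) applies to measures on these descriptions.

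*The measure $\lambda$ is invisible.* Fix the descriptions of all agents other than $i$. Suppose that their groups have sizes $N_1+a$ and $N_2+b$, so that $a+b=J-1$. If $a$ or $b$ is negative, then for either choice of agent $i$'s group the sum over $y_i$ vanishes. Otherwise, put $z=x-\sum_{i'\ne i}\xi_{i'}$. Up to a common factor, placing $i$ in group 1 contributes $r^b(\beta*\mu^{(b)})(z)$, and placing $i$ in group 2 contributes $r^{b+1}\mu^{(b+1)}(z)$. These cancel by (4).

*The sign of $\lambda$ can be read from the scores.* Give the panels of stages $1,\dots,j$ the scores $x-\sum_i\xi_i$. Give $E_k$ the agreement scores of group $k$. Denote the score vector of panel $B$ by $z_B$, and let $s=\prod_Bs_B(z_B)$, the product being over all panels.

The measures $\mu^{(b)}$ have finite supports that do not depend on $n$. By Lemma 4.4(i) and the local limit theorem, for fixed $a$ and $z$, a sum of $N_1+a$ independent draws from $\beta$ equals $x-z$ with probability $(c_0+o(1))n^{-|M_j|/2}$. Here $c_0>0$ does not depend on $a$ or $z$. Also,
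$$\binom n{N_2+b}r^b=(1+o(1))\binom n{N_2}.$$
With $Q_n=c_0n^{-|M_j|/2}\binom n{N_2}$, the three facts above and (4) give
$$\|\lambda\|/Q_n\le(J+1)(1+\gamma')+o(1),$$
$$\langle\lambda,s\rangle/Q_n\ge(J+1-2t)(\alpha-\gamma')-o(1).$$
Hence $\langle\lambda,s\rangle/\|\lambda\|\ge\alpha-4\gamma'-o(1)$. By Lemma 4.4(iii), this exceeds $1-8\gamma$ for large $n$.

*The welfare detects this sign.* The vector $x$ is constant on each panel. So, by (5), the total valuation of a decision is a constant plus
$$\sum_B z_B(d_B)/t_B+\mathbf 1[d\text{ is positive}].$$
It follows that
$$W=\text{constant}+\sum_B(\max z_B)/t_B+R,\qquad0\le R\le1.$$
If $s=+1$, choosing the best option in every panel gives a positive decision, so $R=1$. If $s=-1$, every positive decision uses the losing sign in some panel and thereby loses at least 1, so $R=0$.

Given $I$ and $\xi$, each term of $W-R$ is independent of the shares of at least one group. Since $e_I^1$ and $e_{I^c}^2$ have total mass zero, $\int(W-R)\,d\lambda=0$. Therefore
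$$2\int W\,d\lambda=\int(2R-1)\,d\lambda\ge\langle\lambda,s\rangle-|\lambda|(\{s=0\})\ge2\langle\lambda,s\rangle-\|\lambda\|\ge(1-16\gamma)\|\lambda\|.$$
Lemma 2.3(i) completes the proof. ∎

### 4.4 Proof of Theorem 4.1

Take $\gamma=\min\{\varepsilon,1\}/20$. Choose $1/\gamma\le n_1<n_2<\cdots$ so that Lemma 4.5 holds for stage $j$ whenever $n\ge n_j$. For $n\ge n_1$, let $j(n)$ be the largest $j$ with $n_j\le n$. Then $j(n)\to\infty$.

Let $Z$ be the product of the panels of all stages. It is a Cantor space. For each $n$, map the product of the panels of stages later than $j(n)$ continuously onto the finite set $E_1\times E_2$. Through this map, $\Theta_{j(n),n}$ becomes a finite subset of $C(Z)$ with the same welfare function. By (5), its members take values between 0 and
$$1+\sum_{j\ge2}\frac2{t_j}+\frac1n\le1+2\gamma.$$

The union of these sets over $n$ is totally bounded. To see this, fix $k$. For all but finitely many $n$, every member of $\Theta_{j(n),n}$ is within $\sum_{j>k}2/t_j+1/n$ of a function
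$$d\mapsto\sum_{B\text{ in stages }\le k}\zeta_B(d_B)/t_B,\qquad\zeta_B\in\{0,1\}^B.$$
There are finitely many such functions, and $\sum_{j>k}2/t_j\to0$ as $k\to\infty$.

The closed convex hull of the union is therefore compact. Divide it by $1+2\gamma$ and call the result $\Theta$. Enlarging a type space cannot reduce its waste, so for $n\ge n_1$,
$$\mathrm{waste}_n\ge\frac{(1-16\gamma)(n-1)}{1+2\gamma}\ge(1-19\gamma)n\ge(1-\varepsilon)n.$$

Finally, every uncountable compact metric space $D$ contains a copy of $Z$. There is a linear extension operator $C(Z)\to C(D)$ under which the values of each extended function lie in the convex hull of its values on $Z$ (Dugundji, 1951). This operator preserves compactness, convexity, the range $[0,1]$, and the maximum of every sum of valuations. Applying it to $\Theta$ proves the theorem. ∎

## 5. Conclusions and future work

Exact budget balance is generically incompatible with efficiency and strategy-proofness. We showed that, per agent, this conflict disappears in every large convex economy, uniformly over all preferences with bounded marginal valuations. For general continuous preferences it can persist almost in full, even when the type space is compact and there is only one public good.

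Several questions remain open.

- What is the optimal rate $\delta_n$ in Theorem 3.1, and is there an explicit mechanism that achieves vanishing waste per agent in all convex economies?
- The valuations in Theorem 4.1 are equicontinuous, but our construction does not make them Lipschitz. Is the waste $o(n)$ for Lipschitz, or smooth, non-concave valuations of finitely many public goods?
- In which convex economies does the conclusion of Theorem 3.1 survive a participation constraint?
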